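\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbf r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Up-down numbers and island sizes]{An exact expansion and optimal bounds for up-down numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(i_1,\ldots,i_n)$ be the probability that a random permutation rises $i_1$ times, then falls $i_2$ times, and so on. Brown, Fink and Willbrand expressed $P$ by a universal polynomial, bounded it above by an explicit product $U$, and suggested that $U$ is the dominant term of an asymptotic formula. We prove a finite exact formula for $P$ whose first term is $U$, and from which their polynomial can be recovered. We show that $(3/4)^{4\Delta}\leq P/U\leq(3/4)^{2\Delta}$ for every signature, where $\Delta$ is an explicit sum over triples of consecutive runs, and that both exponents are optimal. We also expand $\log(P/U)$ to all orders, with error terms which are uniform in the number and the lengths of the runs.
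\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma\in\{1,-1\}^N$. The up-down number $C(\sigma)$ counts the permutations $\pi$ of $\{1,\ldots,N+1\}$ such that $\pi(j+1)-\pi(j)$ has sign $\sigma_j$ for all $j$. We put $P(\sigma)=C(\sigma)/(N+1)!$. A list $(i_1,\ldots,i_n)$ stands for the signature made of $i_1$ pluses, then $i_2$ minuses, and so on. Following \cite{BFW}, we call these blocks \emph{islands}.

The study of these numbers began with Andr\'e \cite{Andre}, who treated the alternating signature. MacMahon \cite{MacMahon} and Niven \cite{Niven} wrote $C(\sigma)$ as a determinant, but cancellation makes its size hard to read off. Asymptotic formulae are known for nearly periodic signatures \cite{BHR}. There are many inequalities comparing one signature with another \cite{ELR,EM,SZ}, and Tarrago \cite{Tarrago} showed that distant entries of a random permutation with given signature are nearly independent. For an arbitrary signature one can apply the hook-length bounds of Morales, Pak and Panova \cite{MPP} to a ribbon shape. For zigzag shapes their two bounds differ by a Catalan number, that is, by a factor $2^{N+o(N)}$.

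The work closest to ours is that of Brown, Fink and Willbrand. They proved that $2^NP(\sigma)$ is the value of a universal polynomial built from the Taylor coefficients of $\tanh$ \cite[theorem 2.4]{BFW}. By a separate argument they obtained the bound \cite[theorem 2.9]{BFW}
\begin{equation}\label{U}
P(i_1,\ldots,i_n)\leq U(i_1,\ldots,i_n):=
\frac{(i_2+1)\cdots(i_{n-1}+1)}{(i_1+i_2+1)\cdots(i_{n-1}+i_n+1)}\,\frac1{i_1!\cdots i_n!}\ ,
\end{equation}
and they speculated \cite[remark 2.10]{BFW} that $U$ is the dominant term of an asymptotic formula in the island sizes.

In this paper we first give one identity which accounts for both the polynomial and the product $U$ (theorem \ref{thmexact}). It applies to any division of the signature into blocks of constant sign. Blocks of length one lead to the universal polynomial, and maximal blocks give a finite sum of explicit products which begins with $U$.

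We then estimate this sum. We improve (\ref{U}) for every signature with at least three islands and prove a matching lower bound, with the best possible constant on each side (theorem \ref{thmbounds}). This determines exactly when $P\sim U$. Finally we establish the asymptotic formula suggested in \cite{BFW}, to all orders (theorem \ref{thmasymp}).

The results are stated in \S2. In \S3 we collect the standard tools which we need, and \S4 contains the proofs.

\section{Statement of results}

\subsection{An exact formula in the island sizes}
For integers $a,b,r,s\geq0$, put
$$w_r(b)=\frac{b+2r+1}{b+1}\binom{b+r}{r}^{-1},\qquad
M_{r,s}(a,b)=\binom{a+r}{s}\binom{b+s}{r}\binom{a+b+r+s+1}{r+s}^{-1}.$$

\begin{defn}
Let $n\geq2$ and $i_1,\ldots,i_n\geq0$. For a list $\rr=(r_1,\ldots,r_n)$ of non-negative integers with $r_1=r_n=0$, write $|\rr|=r_1+\cdots+r_n$ and
$$W(\rr)=\prod_{k=2}^{n-1}w_{r_k}(i_k)\prod_{k=1}^{n-1}M_{r_k,r_{k+1}}(i_k,i_{k+1})\ .$$
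The \emph{island polynomial} of $(i_1,\ldots,i_n)$ is
$\Psi=\sum_{\rr}W(\rr)\,t_2^{r_2}\cdots t_{n-1}^{r_{n-1}}$.
\end{defn}

The sum is finite, since $W(\rr)=0$ unless $r_{k+1}\leq r_k+i_k$ for all $k$. Its constant term is $1$.

\begin{thm}\label{thmexact}
For all $n\geq 2$ and $i_1,\ldots,i_n\geq0$,
\begin{equation}\label{exact}
P(i_1,\ldots,i_n)=U(i_1,\ldots,i_n)\sum_{\rr}(-1)^{|\rr|}\,W(\rr)\ .
\end{equation}
\end{thm}

Since empty islands are allowed, every signature can be written as a list of zeros and ones. In \S\ref{secexact} we recover the universal polynomial from this case. In the remaining statements all $i_k$ are positive.

\subsection{Optimal bounds for $P(\sigma)$}
The terms $W(\rr)$ with $|\rr|=1$ are the numbers
$$\delta_k=\delta(i_{k-1},i_k,i_{k+1}),\qquad\text{where}\quad
\delta(a,b,c)=\frac{b+3}{(b+1)^2}\cdot\frac{a}{a+b+2}\cdot\frac{c}{b+c+2}\ ,$$
for $2\leq k\leq n-1$. Let $\Delta=\delta_2+\cdots+\delta_{n-1}$.

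\begin{thm}\label{thmbounds}
For all $n\geq2$ and $i_1,\ldots,i_n\geq1$,
\begin{equation}\label{bounds}
\Big(\frac34\Big)^{4\Delta}\leq\frac{P(i_1,\ldots,i_n)}{U(i_1,\ldots,i_n)}\leq\Big(\frac34\Big)^{2\Delta}.
\end{equation}
The coefficient $4$ in the first exponent cannot be decreased. The coefficient $2$ in the second cannot be increased, even at the cost of a constant factor.
\end{thm}

\begin{cor}
Along any sequence of signatures, $P/U\to1$ if and only if $\Delta\to0$, and $P/U$ is bounded away from zero if and only if $\Delta$ is bounded.
\end{cor}

In particular, $P\to0$ does not imply $P\sim U$. For the alternating signature, $\Delta=(N-2)/16$, and the two sides of (\ref{bounds}) differ by a factor less than $1.04^N$.

\begin{example}
For the signature $(3,2,2,1)$ we have $9!\,U=1134$ and $\Delta=22/189$. Theorem \ref{thmbounds} gives $992\leq C\leq1060$. Grouping the terms of (\ref{exact}) by $|\rr|$ gives
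$$C(3,2,2,1)=1134-(90+42)+\big(\tfrac94+\tfrac{90}7\big)-\tfrac98+\tfrac1{56}=1016\ .$$
\end{example}

\subsection{The asymptotic expansion}
Define $L_1,L_2,\ldots$ by the formal identity
$$\log\Psi(t,\ldots,t)=\sum_{d\geq1}L_d\,t^d\ .$$
Thus $L_1=\Delta$. We shall see that $L_d$ is a sum of rational functions, each involving at most $d+2$ consecutive island sizes.

\begin{thm}\label{thmasymp}
For every $D\geq1$ there is a constant $c_D$ such that, for all $n\geq2$ and all $i_1,\ldots,i_n\geq1$,
\begin{equation}\label{asymp}
\Big|\log\frac PU-\sum_{d=1}^{D-1}(-1)^dL_d\Big|\leq c_D\sum_{k=2}^{n-1}\delta_k^D\ .
\end{equation}
The exponent $D$ on the right cannot be increased.
\end{thm}

Note that $\delta_k<2/i_k$. If $i_2,\ldots,i_{n-1}\geq n^\varepsilon$, then (\ref{asymp}) with any $D>1/\varepsilon$ therefore determines $P$ up to a factor $1+o(1)$ as $n\to\infty$, however unequal the islands may be. For instance, $n$ islands of length $b\to\infty$ have $P\sim Ue^{-n/(4b)}$ when $n=o(b^2)$. The expansion is asymptotic in the parameters $\delta_k$; we do not know whether $\sum(-1)^dL_d$ converges for every signature.

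The uniformity in $n$ comes from a sequence of alternating bounds which contains (\ref{U}). For $m\geq1$, put
$$\rho_k^{(m)}=\frac{P(i_{k-m+1},\ldots,i_k)}{P(i_{k-m+1},\ldots,i_{k-1})}\ ,\qquad U_m=\prod_{k=1}^n\rho_k^{(m)}\ ,$$
where entries of index less than $1$ are omitted and $P(\emptyset)=1$. Then $U_2=U$, and $U_m=P$ for $m\geq n$.

\begin{prop}\label{propalt}
We have $U_1\leq U_3\leq U_5\leq\cdots\leq P\leq\cdots\leq U_4\leq U_2$.
\end{prop}

\section{Integral relations for the up-down numbers}

The tools in this section are known, and we include their short proofs. The integral model is that of \cite{ELR,BHR}. The monotonicity in \S3.2 is a likelihood-ratio version of the one used in \cite{Tarrago}; see \cite{ELR,LPP} for related quadratic inequalities. The two identities in \S3.3 are instances of Bateman's integral for Jacobi polynomials and of the Pfaff--Saalsch\"utz summation (see \cite{AAR}).

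\subsection{A linear recursion}
Write $\ip fg=\int_0^1fg$ and $Kf(x)=\int_0^xf$. For $b\geq0$, let $V_bf(x)=(K^bf)(1-x)$. Thus $V_0$ is a reflection, and for $b\geq1$,
$$V_bf(x)=\int_0^{1-x}\frac{(1-x-y)^{b-1}}{(b-1)!}\,f(y)\,dy\ .$$
Each $V_b$ is symmetric, and
\begin{equation}\label{monomial}
V_b\,x^r=\frac{r!}{(b+r)!}\,(1-x)^{b+r}\ .
\end{equation}
Greek letters $\alpha,\beta,\mu$ will denote lists. Define $f_\emptyset=1$ and $f_{(\alpha,b)}=V_bf_\alpha$, so that $f_{(a)}=(1-x)^a/a!$.

Now $P(\sigma)$ is the volume of the set of points of $[0,1]^{N+1}$ with signature $\sigma$. When the coordinates are integrated from left to right, a rise acts by $K$ and a fall by $V_0KV_0$. Hence
\begin{equation}\label{model}
P(\alpha)=\ip{f_\alpha}1\ ,\qquad P(\alpha,\beta)=\ip{f_\alpha}{f_{\bar\beta}}\ ,
\end{equation}
where $\bar\beta$ is $\beta$ reversed. In particular $P(a)=1/(a+1)!$ and $P(a,b)=U(a,b)$.

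\subsection{A quadratic inequality}
For polynomials $f,g$ which are positive on $(0,1)$, write $f\succeq g$ if $f/g$ is non-increasing there. In the next lemma all entries are positive, except that $\alpha$ or $\alpha'$ may be $(0)$ in part (ii).

\begin{lem}\label{lemmono}
\textup{(i)} If the last entry of $\alpha$ is $a$, then $f_{(a)}\succeq f_\alpha\succeq f_{(a-1)}\succeq1$.

\textup{(ii)} If $f_\alpha\succeq f_{\alpha'}$ and $\mu$ has $m\geq0$ entries, then
$$(-1)^m\left(\frac{P(\alpha,\mu,\beta)}{P(\alpha,\mu)}-\frac{P(\alpha',\mu,\beta)}{P(\alpha',\mu)}\right)\geq0\ .$$
\end{lem}

\begin{proof}
The quotient $Kf(x)/Kg(x)$ is the mean of $f/g$ on $[0,x]$ with weight $g$. So $K$ preserves $\succeq$, and every $V_b$ reverses it. If $f\succeq1$, then $V_a1\succeq V_af$. Also $1\succeq Kf$, whence $V_af=V_{a-1}Kf\succeq V_{a-1}1$. This proves (i) by induction.

If $f\succeq g$ and $h$ is non-increasing, integration of
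$\big(f(x)g(y)-f(y)g(x)\big)\big(h(x)-h(y)\big)\geq0$
gives $\ip fh/\ip f1\geq\ip gh/\ip g1$. Part (ii) follows on taking $h=f_{\bar\beta}$ and comparing $f_{(\alpha,\mu)}$ with $f_{(\alpha',\mu)}$.
\end{proof}

\subsection{Jacobi polynomials}
For $b,r\geq0$, put
$$\phi_r^b=\frac1{r!}\frac{d^r}{dx^r}\big[x^r(1-x)^{b+r}\big]=(1-x)^bJ_r^b\ .$$
The polynomial $J_r^b$ has degree $r$ and leading coefficient $(-1)^r\binom{b+2r}r$. Integrating by parts $r$ times shows that the $J_r^b$ are orthogonal for the weight $(1-x)^b$, and that $\ip{\phi_r^b}{J_r^b}=1/(b+2r+1)$.

\begin{lem}
For all $a,b,r,s\geq0$ and every polynomial $f$,
\begin{align}
V_bf&=\frac{b+1}{b!}\sum_{r\geq0}(-1)^rw_r(b)\,\ip f{\phi_r^b}\,\phi_r^b\ ,\label{spectral}\\
\ip{\phi_r^a}{\phi_s^b}&=\frac{M_{r,s}(a,b)}{a+b+1}\ .\label{overlap}
\end{align}
\end{lem}

\begin{proof}
The operator $(1-x)^{-b}V_b$ is symmetric for the weight $(1-x)^b$, and preserves degrees by (\ref{monomial}). So $J_r^b$ is an eigenfunction, and leading coefficients show that its eigenvalue is $(-1)^rr!/(b+r)!$. Applying $V_b$ to the finite sum $f=\sum_r(b+2r+1)\ip f{\phi_r^b}J_r^b$ gives (\ref{spectral}).

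The derivative of $x^{r+1}(1-x)^{a+r+1}$ is
$(a+2r+2)x^r(1-x)^{a+r+1}-(a+r+1)x^r(1-x)^{a+r}$.
Differentiating $r$ more times yields
\begin{equation}\label{contig}
(a+2r+2)\,\phi_r^{a+1}=(a+r+1)\,\phi_r^a+(r+1)\,\phi_{r+1}^a\ .
\end{equation}
Formula (\ref{overlap}) holds for $a=b=0$ by orthogonality, and both sides are symmetric under $(a,r)\leftrightarrow(b,s)$. It is therefore enough to check that its right-hand side obeys (\ref{contig}). After removing the common factor
$\binom{a+r+1}s\binom{b+s}r\frac{(r+s)!\,(a+b)!}{(a+b+r+s+2)!}$,
this is the identity
\[(a+2r+2)(a+b+1)=(a+r+1-s)(a+b+r+s+2)+(b+s-r)(r+s+1)\ .\qedhere\]
\end{proof}

\section{Proofs}

\subsection{Proof of theorem \ref{thmexact}}\label{secexact}
By (\ref{model}),
$$P(i_1,\ldots,i_n)=\frac1{i_1!\,i_n!}\,\ip{V_{i_{n-1}}\cdots V_{i_2}\phi_0^{i_1}}{\phi_0^{i_n}}\ .$$
Expand each $V_{i_k}$ by (\ref{spectral}), with summation index $r_k$, and evaluate the inner products by (\ref{overlap}). The factors which do not depend on $\rr$ multiply to $U$, and the others multiply to $(-1)^{|\rr|}W(\rr)$. \hfill$\square$

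\begin{rem}
For a list of zeros and ones, the sum can be carried out as follows. Write $\phi_r=\phi_r^0$ and $\phi_{-1}=0$. We have $V_0\phi_r=(-1)^r\phi_r$, and $2\phi_r^1=\phi_r+\phi_{r+1}$ by (\ref{contig}). So (\ref{spectral}) gives
$$2V_0V_1f=\sum_{r\geq0}\ip f{\phi_r+\phi_{r+1}}(\phi_r-\phi_{r+1})=(\Pi+A)f\ ,$$
where $\Pi f=\ip f1$ and $A\phi_r=(\phi_{r-1}-\phi_{r+1})/(2r+1)$. Likewise $2V_1V_0=\Pi-A$. Therefore
$$2^NP(\sigma)=\ip{(\Pi+\sigma_NA)\cdots(\Pi+\sigma_1A)1}{1}\ .$$
The coefficient of $\prod_{j\in B}\sigma_j$ is the product of the numbers $\ip{A^m1}1$, where $m$ runs over the lengths of the maximal intervals in $B$. These numbers count weighted Dyck paths, and their generating series is Lambert's continued fraction $1/(1+z^2/(3+z^2/(5+\cdots)))=(\tanh z)/z$. This is \cite[theorem 2.4]{BFW}.
\end{rem}

\subsection{Proof of proposition \ref{propalt}}
Let $m'\geq m$. For $k>m$, apply lemma \ref{lemmono} with $\alpha'=\emptyset$, $\mu=(i_{k-m+1},\ldots,i_{k-1})$ and $\beta=(i_k)$. This gives
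\begin{equation}\label{nested}
(-1)^m\big(\rho_k^{(m)}-\rho_k^{(m')}\big)\geq0\ .
\end{equation}
For $k\leq m$ the two ratios are equal. Now take the product over $k$. \hfill$\square$

\subsection{Proof of theorem \ref{thmbounds}}
For a list $\alpha$ with at least two entries, let $\lambda(\alpha)=\log(U(\alpha)/P(\alpha))$. We call $2,\ldots,n-1$ the \emph{sites}, and for each site we put
$$\ell_k=\lambda(i_1,\ldots,i_{k+1})-\lambda(i_1,\ldots,i_k)\ .$$
With $\kappa=2\log(4/3)=0.57536\ldots$, we must prove that
$\kappa\Delta\leq\sum_k\ell_k\leq2\kappa\Delta$.

If $\mu$ is non-empty, then $U(\alpha,\mu,\beta)/U(\alpha,\mu)$ does not depend on $\alpha$. Lemma \ref{lemmono} with $\mu=(i_{p+1})$ therefore gives, for $1\leq p<k<n$ and $0\leq z<i_p$,
\begin{equation}\label{restart}
\lambda(z,i_{p+1},\ldots,i_{k+1})\leq\ell_{p+1}+\cdots+\ell_k\leq\lambda(i_p,i_{p+1},\ldots,i_{k+1})\ .
\end{equation}
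In particular $\ell_k\geq\lambda(0,i_k,i_{k+1})=0$. With $\mu=(i_{k-1},i_k)$ and the convention $i_0=0$, the same lemma gives
\begin{equation}\label{four}
\ell_k\geq\lambda(z,i_{k-1},i_k,i_{k+1})-\lambda(z,i_{k-1},i_k)\qquad\text{for }z\geq i_{k-2}\ .
\end{equation}
We need three exact values. They follow by direct integration from (\ref{monomial}), (\ref{model}) and $f_{(z,1)}=(1-x^{z+1})/(z+1)!$:
\begin{align}
e^{-\lambda(z,1,c)}&=\frac{(z+2)(c+2)}{2(z+1)(c+1)}\left(1-\binom{z+c+2}{z+1}^{-1}\right),\label{val1}\\
e^{-\lambda(z,1,1,c)}&=\frac34\Big(1+\frac1{z+c+3}\Big)\ ,\label{val2}\\
e^{\lambda(z,1,b)-\lambda(z,1,b,c)}&=1-\frac{(z+1)\,c}{(b+1)(z+b+c+2)}\left(\binom{z+b+2}{z+1}-1\right)^{-1}.\label{val3}
\end{align}

\begin{lem}\label{lemthree}
Let $a,b,c\geq1$ and $\theta=e^{-\lambda(a,b,c)}$. Then
$$\frac{a}{(a+b)(b+1)}\cdot\frac c{b+c+2}\leq1-\theta\leq\frac a{(a+b)(b+1)}\ .$$
\end{lem}

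\begin{proof}
We have $a!\,b!\,f_{(a,b)}=(1-x)^bF$, where
$F(x)=b\int_0^1(1-y)^{b-1}(1-y+xy)^a\,dy$
is a polynomial with non-negative coefficients. Let $E_c$ denote the mean for the weight $(1-x)^{b+c}$. Then $\theta=E_cF/E_0F$ by (\ref{model}). For $j\geq1$,
$$0\leq\frac{E_cx^j}{E_0x^j}=\prod_{l=1}^j\frac{b+1+l}{b+c+1+l}\leq\frac{b+2}{b+c+2}\ .$$
So $E_0F-E_cF$ lies between $\frac c{b+c+2}(E_0F-F(0))$ and $E_0F-F(0)$. Finally $F(0)=\frac b{a+b}$ and $E_0F=\frac{b+1}{a+b+1}$, so that $1-F(0)/E_0F=\frac a{(a+b)(b+1)}$.
\end{proof}

By (\ref{restart}) we have $\ell_k\leq\lambda(i_{k-1},i_k,i_{k+1})$. The lower bound for $P$ therefore follows from the next lemma.

\begin{lem}
For all $a,b,c\geq1$ we have $\lambda(a,b,c)\leq2\kappa\,\delta(a,b,c)$.
\end{lem}

\begin{proof}
Write $\delta=\delta(a,b,c)$ and $W_r=W(0,r,0)$. By theorem \ref{thmexact}, $\theta=\sum(-1)^rW_r$, where $W_0=1$, $W_1=\delta$, and $W_{r+1}=q_rW_r$ with
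$$q_r=\gamma_r\,\frac{(a-r)(c-r)}{(a+b+r+2)(b+c+r+2)}\ ,\qquad
\gamma_r=\frac{(b+2r+3)(r+1)}{(b+2r+1)(b+r+1)}\leq1\ .$$
The $W_r$ are thus non-increasing. If $\delta\leq1/4$, then $\theta\geq1-\delta\geq(3/4)^{4\delta}$ by convexity.

Suppose that $\delta>1/4$, which forces $a,c\geq2$. Lemma \ref{lemthree} gives $\theta\geq b/(b+1)$. This is enough if $b\geq3$, if $b=2$ and $\delta\geq0.36$, or if $b=1$ and $\delta\geq0.61$. In the remaining cases we use $1-\theta\leq\delta\,(1-q_1+q_1q_2)$. The function $(1-e^{-2\kappa\delta})/\delta=\int_0^{2\kappa}e^{-\delta y}dy$ is convex, with value $1$ and slope $6\kappa-4>-0.55$ at $\delta=1/4$. So it suffices to prove
\begin{equation}\label{qq}
q_1(1-q_2)\geq0.55\,(\delta-\tfrac14)\ .
\end{equation}
Put $u=\frac a{a+b+2}$, $v=\frac c{b+c+2}$ and $h=b+3$. Then $\delta=\gamma_0uv$ and
$$q_1=\gamma_1\frac{(hu-1)(hv-1)}{(h-u)(h-v)}\geq\gamma_1\frac{huv-1}{h-uv}\ ,$$
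because for fixed $uv$ the middle term decreases with $u+v$, and $u+v\leq1+uv$.

If $b=2$, then $0.45<uv<0.648$. Hence $q_1>0.19$ and $q_2\leq\frac{27}{35}uv<\frac12$, which gives (\ref{qq}).

If $b=1$, then every $\gamma_r$ is $1$. We have $q_2\leq q_1$ and $\frac{4\delta-1}{4-\delta}\leq q_1\leq\delta$. As $q(1-q)$ is concave,
$$\frac{q_1(1-q_2)}{\delta-\frac14}\geq\min\left\{\frac{20(1-\delta)}{(4-\delta)^2}\,,\ \frac{\delta(1-\delta)}{\delta-\frac14}\right\}.$$
Both functions on the right decrease on $(\frac14,0.61]$ and exceed $0.6$ at $0.61$.
\end{proof}

For the upper bound, put $e_k=\ell_k-\kappa\delta_k$. We must show that $\sum e_k\geq0$. A single $e_k$ can be negative after an island of length $1$ or $2$, so we shall add neighbouring sites together.

\medskip\noindent\emph{Step 1: sites with $i_{k-1},i_k\geq2$.}
Write $(a,b,c)=(i_{k-1},i_k,i_{k+1})$. By (\ref{restart}) and lemma \ref{lemthree},
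$$\ell_k\geq\lambda(a-1,b,c)\geq R\,\delta_k\ ,\qquad
R=\frac{(a-1)(a+b+2)}{a(a+b-1)}\cdot\frac{b+1}{b+3}\ .$$
If $b\leq2a-2$, the first fraction is at least $1$, so $R\geq3/5$. If $b>2a-2$, then $(a+b+2)(b+1)>(a+b-1)(b+3)$, so $R>(a-1)/a$. For $a=2$ we have $R=\frac{b+4}{2(b+3)}$, which exceeds $\kappa$ when $b\leq3$. Hence $e_k\geq0$ unless $a=2$ and $b\geq4$. In that case
$$-e_k\leq\frac{2\kappa(b+3)-(b+4)}{(b+1)^2(b+4)}\leq\frac{0.16\,(b-3)}{8(b+1)^2}<0.002\ ,$$
since $(b+1)^2\geq16(b-3)$. If moreover $k=2$, lemma \ref{lemthree} gives $\ell_2=\lambda(2,b,c)\geq\frac{(b+1)(b+4)}{(b+2)(b+3)}\delta_2$, so in fact $e_2\geq0$.

For each site $k\geq3$ with $i_{k-1}=2$ and $i_k\geq4$, transfer $0.002$ from $e_{k-1}$ to $e_k$. Call the resulting numbers $e'_k$; their sum is unchanged. Only sites $j$ with $i_j=2$ and $i_{j+1}\geq4$ lose anything. If such a site has $i_{j-1}\geq2$, then $R\geq3/5$ and $\delta_j\geq5/54$, so $e_j>0.002$. We conclude that $e'_k\geq0$ whenever $i_{k-1},i_k\geq2$.

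\medskip\noindent\emph{Step 2: sites with $i_{k-1}=1$ and $i_{k-2}\leq1$.}
By (\ref{four}) and (\ref{val3}), such a site has $e_k\geq H(i_k,i_{k+1})$, where
\begin{align*}
H(b,c)&=\lambda(1,1,b,c)-\lambda(1,1,b)-\kappa\,\delta(1,b,c)\\
&=-\log\Big(1-\frac{4c}{(b+1)^2(b+4)(b+c+3)}\Big)-\frac{\kappa\,c}{(b+1)^2(b+c+2)}\\
&\geq\Big(\frac{4(b+3)}{(b+4)^2}-\kappa\Big)\,\delta(1,b,c)\ .
\end{align*}
Note that $\delta(1,b,c)<(b+1)^{-2}$. Let $\epsilon(b)=0.05/(b+3)$. We claim that
\begin{equation}\label{H}
\begin{aligned}
&H(1,1)\geq0\ ,&&H(1,c)\geq\epsilon(c)\quad(c\geq2)\ ,\\
&H(2,c)\geq0.002-\epsilon(2)\ ,\qquad&&H(b,c)\geq-\epsilon(b)\quad(b\geq3)\ .
\end{aligned}
\end{equation}
The first holds because $16/25>\kappa$. For the second, $H(1,2)=\log\frac{15}{14}-\frac\kappa{10}>0.01$, while for $c\geq3$ we have $(c+3)H(1,c)\geq c\,(\frac6{35}-\frac\kappa4)>0.05$. For the third, $H(2,c)\geq(\frac59-\kappa)/9>-0.003$. For the fourth, $4(b+3)^2/(b+4)^2>2.9$ and $(b+1)^2\geq12(b-2)$ give
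$$-(b+3)H(b,c)\leq\frac{0.58\,(b+3)-2.9}{(b+1)^2}=\frac{0.58\,(b-2)}{(b+1)^2}<0.05\ .$$

\medskip\noindent\emph{Step 3: blocks of ones.}
Let $i_{p+1}=\cdots=i_{p+m}=1$ be a maximal block of ones, and let $G$ be the sum of the $e'_k$ over the sites among $p+1,\ldots,p+m+1$. Every site not covered by step 1 belongs to exactly one such sum. It remains to prove that $G\geq0$. We may assume that the sum is non-empty. Write $z=i_p$, $b=i_{p+m+1}$ and $c=i_{p+m+2}$, when these islands exist. Then $z,b\geq2$. If $m\geq2$ and $p+m+1$ is a site, then $e'_{p+m+1}\geq-\epsilon(b)$ by (\ref{H}).

\smallskip
(a) \emph{Suppose that $p=0$.} If $m\geq2$, step 2 applies to all the sites in $G$. The sites $k\leq m$ contribute non-negatively, and $e_m\geq\epsilon(b)$ if $b$ exists. So $G\geq0$. If $m=1$, theorem \ref{thmexact} gives $\ell_2=-\log(1-\delta_2)\geq\delta_2$. Thus $e_2\geq(1-\kappa)\delta_2\geq0$. When $b=2$ we have $\delta_2\geq1/45$, so that $e_2>0.002$.

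\smallskip
(b) \emph{Suppose that $p\geq1$ and $m\geq2$.} If $n=p+2$, the only site is $p+1$, and
$\ell_{p+1}\geq\lambda(z-1,1,1)\geq\frac{z-1}{4(z+2)}\geq\frac58\delta_{p+1}$.
Otherwise put $y=i_{p+3}$ and $t=z+y$. By (\ref{restart}) and (\ref{val2}),
$$e_{p+1}+e_{p+2}\geq\frac{3\kappa}4\Big(\frac1{z+3}+\frac1{y+3}\Big)-\log\Big(1+\frac1{t+2}\Big)\ ,$$
and $3\kappa/4>0.43$. The function $(t+6)\log(1+\frac1{t+2})$ is decreasing. It is below $1.7$ at $t=3$, and below $1.6$ at $t=4$. By the inequality of the means,
$$\frac{0.43}{z+3}+\frac{0.43}{y+3}>\frac{1.7}{t+6}\ ,\qquad\frac{0.43}{z+3}+\frac{0.38}{y+3}>\frac{1.6}{t+6}\ .$$
So $e_{p+1}+e_{p+2}$ is non-negative, and is at least $\epsilon(y)$ if $y\geq2$. Step 2 applies to all later sites in $G$. The possible loss of $\epsilon(b)$ at $p+m+1$ is covered by the first two sites if $m=2$, and by the site $p+m$ if $m\geq3$. Hence $G\geq0$.

\smallskip
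(c) \emph{Suppose that $p\geq1$ and $m=1$.} Put $u=z/(z+3)$ and $v=b/(b+3)\geq2/5$, so that $\delta_{p+1}=uv$. In each estimate below the term accounting for $p+2$ is negative, so the estimate also holds if $p+2$ is not a site.

If $z=2$, apply (\ref{restart}) with first entry $1$. Since $\lambda(1,1,b)=-\log(1-v/4)$, we obtain from (\ref{H})
$$G\geq\lambda(1,1,b)-\tfrac25\kappa v-\epsilon(b)\geq\frac b{b+3}\Big(\frac14+\frac v{32}-\frac{2\kappa}5\Big)-\epsilon(b)\geq\frac{0.03\,b-0.05}{b+3}>0\ .$$

If $z\geq3$, use (\ref{restart}), (\ref{val1}) and $\ell_{p+2}\geq0$. They show that $G\geq Q(z,b)$ for $b\geq3$, and $G\geq Q(z,2)-0.002$ for $b=2$, where
\begin{align*}
Q(z,b)&=\log\frac{2z(b+1)}{(z+1)(b+2)}-\kappa uv-\frac\kappa{(b+1)^2}\\
&=\log\frac{6u}{1+2u}+\log\frac{1+2v}{2+v}-\kappa uv-\kappa\Big(\frac{1-v}{1+2v}\Big)^2\ .
\end{align*}
This is concave in each of $u,v\in(0,1]$ separately, so on a rectangle it is smallest at a corner. We have
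$$Q(3,3)=\log\tfrac65-\tfrac5{16}\kappa>0.002\ ,\qquad Q(5,2)=\log\tfrac54-\tfrac{13}{36}\kappa>0.015\ ,$$
and each of $Q(3,\infty)$, $Q(\infty,2)$, $Q(\infty,3)$ and $Q(\infty,\infty)$ exceeds $0.1$. This settles the cases $z,b\geq3$ and $z\geq5$, $b=2$.

There remain $z\in\{3,4\}$ with $b=2$. Apply (\ref{restart}) with first entry $2$. By (\ref{val1}), $\lambda(2,1,2)=\log\frac{45}{38}$. By (\ref{val3}),
$\lambda(2,1,2,c)-\lambda(2,1,2)\geq\frac c{19(c+6)}\geq\frac13\delta(1,2,c)$.
Therefore
$$G\geq\log\tfrac{45}{38}-\tfrac8{35}\kappa-\tfrac19(\kappa-\tfrac13)-0.002>0.008\ .$$
This completes the proof of (\ref{bounds}).

\medskip\noindent\emph{Optimality.}
For $(1,1,b)$ we have $P/U=1-\Delta$, and $\Delta\to1/4$ as $b\to\infty$. So the coefficient $4$ is optimal. Next take $(b,1,1,b,\ldots,b,1,1,b)$, with $j$ pairs of ones. By (\ref{restart}),
$$\log(U/P)\leq j\,\lambda(b,1,1,b)+(j-1)\,\lambda(1,b,1)\ .$$
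As $b\to\infty$, the right-hand side tends to $j\log(4/3)$, by (\ref{val2}) and lemma \ref{lemthree}, while $\Delta\to j/2$. Since $j$ is arbitrary, no bound $P/U=O((3/4)^{x\Delta})$ can hold with $x>2$. \hfill$\square$

\subsection{Proof of theorem \ref{thmasymp}}
For $D=1$, (\ref{asymp}) follows from theorem \ref{thmbounds}, so let $D\geq2$. Implied constants depend only on $D$, unless indicated otherwise.

Suppose first that $3\leq n\leq D+2$, and let $\eta=\max\delta_k<1$. For $a,b\geq1$, the definitions give
$$w_r(b)=O_r\big((b+1)^{-r}\big)\ ,\qquad M_{r,s}(a,b)=O_{r,s}\Big(\frac{a^s\,b^r}{(a+b+2)^{r+s}}\Big)\ .$$
It follows that
\begin{equation}\label{Wsize}
W(\rr)=O_{\rr}\Big(\prod_k\delta_k^{r_k}\Big)\ .
\end{equation}
For $d<D$, both $S_d=\sum_{|\rr|=d}W(\rr)$ and $L_d$ are therefore $O(\eta^d)$. If $\eta$ is bounded below, (\ref{asymp}) now follows from theorem \ref{thmbounds}. We may thus assume that $\eta$ is small. Since $\delta_k\geq(i_k+3)^{-3}$, we then have $i_k\geq3$ and $i_k^{-3}=O(\eta)$ at every site.

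To control large $\rr$, observe that $M_{r,s}(a,b)\leq1$ by Vandermonde's identity. Also $w_r(b)=\frac{b!}{b+1}(\nu_r+\nu_{r+1})$, where $\nu_r=r!/(b+r-1)!$. For $b\geq3$ the sum of the $\nu_r$ telescopes, and so
$$\sum_{r\geq j}w_r(b)\leq\frac{2\,b!}{b+1}\cdot\frac{j!}{(b-2)(b+j-2)!}=O_j(b^{-j})\ .$$
Taking $j=3D$ at one site and $j=0$ at the others, we see that the $W(\rr)$ with $\max r_k\geq3D$ have sum $O(\eta^D)$. Boundedly many terms remain, and (\ref{Wsize}) applies to them. By theorem \ref{thmexact},
$$P/U=\sum_{d<D}(-1)^dS_d+O(\eta^D)\ .$$
Taking logarithms proves (\ref{asymp}) for $n\leq D+2$.

Now let $n$ be arbitrary. On setting $t_k=0$, the polynomial $\Psi$ becomes the product of a polynomial in the $t_j$ with $j<k$ and a polynomial in the $t_j$ with $j>k$. Hence the variables in any monomial of $\log\Psi$ have consecutive indices. Write $L_d=\sum_kL_{d,k}$, where $L_{d,k}$ is the sum of the coefficients of the monomials of degree $d$ whose last variable is $t_k$. The island polynomial of $(i_p,\ldots,i_q)$ is obtained from $\Psi$ by setting $t_j=0$ unless $p<j<q$. So $L_{d,k}$ is a rational function of $i_{k-d},\ldots,i_{k+1}$ alone, where indices less than $1$ are again omitted.

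Fix a site $k$. For $m=D+1$ and $m=D+2$, put $p=\max(1,k+2-m)$. The case already treated gives
\begin{align*}
\log\frac{\rho_{k+1}^{(m)}}{\rho_{k+1}^{(2)}}
&=\lambda(i_p,\ldots,i_k)-\lambda(i_p,\ldots,i_{k+1})\\
&=\sum_{d=1}^{D-1}(-1)^dL_{d,k}+O\Big(\sum_{k-D<j\leq k}\delta_j^D\Big)\ ,
\end{align*}
where $j$ runs over sites. By (\ref{nested}), the number $-\ell_k=\log(\rho_{k+1}^{(n)}/\rho_{k+1}^{(2)})$ lies between the two values of the left-hand side. It therefore satisfies the same estimate. Summing over $k$ proves (\ref{asymp}).

Finally, take the signature $(b,b,b)$ and let $b\to\infty$. Then $\delta_2\to0$ and $W(0,r,0)/\delta_2^r\to r!$. So $L_D/\delta_2^D$ tends to the coefficient of $t^D$ in $\log\sum_rr!\,t^r$. This is positive for every $D\geq1$, because $\sum_rr!\,t^r=1/(1-I(t))$, where $I(t)$ counts indecomposable permutations. By (\ref{asymp}) for $D+1$, the error at order $D$ is asymptotic to a positive multiple of $\delta_2^D$. \hfill$\square$

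\end{document}
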